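# A sum-rule determination of $R_{\tau/P}$ $(P=\pi,K)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the virtual-photon structure-dependent (vSD) correction to $R_{\tau/P}=\Gamma(\tau\to P\nu_\tau[\gamma])/\Gamma(P\to\mu\nu_\mu[\gamma])$, which dominates its uncertainty. In the chiral limit this correction is an integral over a spacelike strip along the line of equal virtualities. We show that on this line the slope of the axial hadronic tensor is fixed by the Bjorken sum rule of the pion. The correction then follows from the $V-A$ spectral function, the pion form factor and the $\pi^0$ transition form factor, up to subleading terms that we estimate. We find $\delta R_{\tau/\pi}|_{\rm vSD}=-(0.78\pm0.03)\%$ and $\delta R_{\tau/K}|_{\rm vSD}=-(0.84\pm0.10)\%$, where the current uncertainties are $0.57\%$ and $0.58\%$. We update the tests of lepton universality and CKM unitarity.

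*Keywords:* radiative corrections, tau, pion, kaon, lepton universality, current algebra, sum rules.

## 1. Introduction

Lepton universality (LU) between the second and third families can be probed at low energies with the ratio [1–4]

$$R_{\tau/P}\equiv\frac{\Gamma(\tau\to P\nu_\tau[\gamma])}{\Gamma(P\to\mu\nu_\mu[\gamma])}=\left|\frac{g_\tau}{g_\mu}\right|_P^2R^{(0)}_{\tau/P}\,(1+\delta R_{\tau/P}),\qquad R^{(0)}_{\tau/P}=\frac{M_\tau^3}{2m_\mu^2m_P}\frac{(1-m_P^2/M_\tau^2)^2}{(1-m_\mu^2/m_P^2)^2}.\tag{1}$$

All the hadronic physics is in $\delta R_{\tau/P}$. It has a structure-independent part (SI), computed with a point-like meson, and structure-dependent parts with real (rSD) and virtual (vSD) photons.

Decker and Finkemeier [2] joined a hadronic model to a short-distance calculation at a cutoff and obtained $\delta R_{\tau/\pi}=(0.16\pm0.14)\%$ and $\delta R_{\tau/K}=(0.90\pm0.22)\%$. Arroyo-Ureña *et al.* [3,4] criticized that model and its errors. With a resonance Lagrangian they found $(0.18\pm0.57)\%$ and $(0.97\pm0.58)\%$, where almost all the error comes from a counterterm in the vSD part. The rSD part has recently been re-examined [5]. Lattice QCD has reached the analogous $e/\mu$ ratio [6], but we know of no lattice result for $R_{\tau/P}$.

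There are three reasons to return to the vSD correction:

1. It gives an error of $0.0028$ in $|g_\tau/g_\mu|_\pi$, larger than the experimental $0.0025$ [4].
2. The ultraviolet divergence does not depend on the lepton mass, so it cancels in the ratio, as is well known [1,2,7]. What remains is a finite integral of a hadronic tensor at virtualities near $1\ {\rm GeV}^2$. So far this tensor has been modelled.
3. As we show here, the part of the tensor that matters is largely fixed by other measurements.

The new results behind the last point are the spacelike representation (9), the low-energy theorem (12) and the sum rule (16). We build on the soft-pion theorem for the tensor [8,9], the sum rules of Adler [10] and Bjorken [11], and Weinberg's treatment of several soft pions [12]. Deep-inelastic sum rules have been used in a similar spirit for the $\gamma W$ box in $\beta$ decay [13].

## 2. The calculation

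We work at $\mathcal O(\alpha)$. We first reduce the loop to spacelike form factors in the chiral limit, then relate them to measured functions, and finally restore the meson mass.

### The loop integral

Let $l$, $p$ and $q=l-p$ be the momenta of the charged lepton, the meson and the neutrino. Put $l^2=M^2$, $p^2=m^2$ and $\Delta=M^2-m^2$. For a photon of momentum $k$, define $W=p+k$ and

$$x=-k^2,\qquad y=m^2-W^2,\qquad \xi=y-x,\qquad D=M^2-(l+k)^2 .$$

Photons with both ends on quarks multiply the two decay amplitudes by the same factor, and the lepton self-energy belongs to the SI part. Only the photon exchanged between the lepton and the hadrons is left. It involves $\langle P|T\,j^\mu_{\rm em}J^\nu_W|0\rangle$, which we normalize by $k_\mu H^{\mu\nu}=-p^\nu$ and decompose as in Ref. [14]:

$$\begin{aligned}H^{\mu\nu}={}&g^{\mu\nu}+\frac{(2p+k)^\mu W^\nu}{y}+a\,(k\!\cdot\!W\,g^{\mu\nu}-W^\mu k^\nu)\\&+b\Big(k^2g^{\mu\nu}-k^\mu k^\nu+\frac{V^\mu W^\nu}{y}\Big)+i\,v\,\epsilon^{\mu\nu\alpha\beta}k_\alpha p_\beta ,\end{aligned}\tag{2}$$

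with $V^\mu=k^2p^\mu-(k\cdot p)k^\mu$. The first two terms are the point-like tensor, and $a,b,v$ are functions of $(x,y)$. One more structure, $V^\mu W^\nu$, has a coefficient of $\mathcal O(m^2)$ by partial conservation of the axial current. We count it among the mass corrections.

The residue at $y=0$ is the electromagnetic form factor, $F_{\rm em}(x)=1-x\,b(x,0)/2$. At the origin $b=\langle r^2\rangle/3$, $v=1/(8\pi^2F_\pi^2)$ and $a=-\gamma v$, with $F_\pi=92.2$ MeV and $\gamma\simeq0.46$. The sign of $\epsilon$ is chosen so that $v>0$.

It is convenient to use $c\equiv a+b$. At short distances, a free quark propagator between the currents gives

$$c=3v=\int_0^1\frac{du\,\phi(u)}{x+u\xi},\qquad a=\int_0^1\frac{du\,\phi(u)\,(2u-1)}{x+u\xi},\tag{3}$$

where $\phi(u)=\phi(1-u)$ is the normalized distribution amplitude.

In the interference with the Born amplitude, $H^{\mu\nu}$ is contracted with $\frac12{\rm tr}[\not q\gamma_\nu P_L(2l_\mu+\not k\gamma_\mu)]$. The relative change of the rate due to $a,b,v$ is

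$$\delta(M)=-\frac{\alpha}{\pi\Delta}\int\frac{d^4k_E}{\pi^2}\,\frac{aN_a+bN_b+vN_v}{x\,D}.\tag{4}$$

Using $2q\cdot p=\Delta$, $2p\cdot k=-\xi$, $2l\cdot k=x-D$ and $2q\cdot k=y-D$, the contractions are

$$\begin{aligned}N_a&=y\Big(\frac{x+y}{2}-M^2\Big)-\frac D2\,(x-M^2-m^2+D),\\N_b&=x\Big(y-\Delta-\frac{m^2}{2}\Big)-\frac{x\Delta(M^2+m^2)}{2y}+D\Big[\frac{y-D}{2}-x+\frac{xM^2}{2y}-\frac{\xi(\Delta+y-D)}{4y}\Big],\\N_v&=-x\Delta+\frac{\xi\,(y-D)}{2}.\end{aligned}\tag{5}$$

By crossing, the same function describes $P\to\mu\nu_\mu$. Hence $\delta R_{\tau/P}|_{\rm vSD}=\delta(M_\tau)-\delta(m_\mu)$, with a common cutoff on $x$ that can be removed in the difference.

### Reduction to a spacelike strip

Set $m=0$ and define

$$z=\frac{2}{1+\sqrt{1+4M^2/x}},\qquad\text{so that}\qquad M^2z^2=x(1-z).$$

For any $f(x,y)$ that is a superposition of exponentials $e^{-sx-ty}$ with $s,t\ge0$,

$$\begin{aligned}\int\frac{d^4k_E}{\pi^2}\frac fD&=\frac1{M^2}\int_0^\infty dx\int_x^{x+M^2z}dy\,f(x,y),\\\int\frac{d^4k_E}{\pi^2}f&=\int_0^\infty x\,dx\,f(x,x),\\\int\frac{d^4k_E}{\pi^2}Df&=\int_0^\infty x^2dx\,\Big[f-\frac{M^2}{2}\partial_yf\Big]_{y=x}.\end{aligned}\tag{6}$$

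This class contains the pole $1/y$ and all form factors with the usual spectral (Nakanishi) representation [15]. Polynomial factors follow by differentiation in $s$ and $t$.

To prove the first line, take $f=e^{-sx-ty}$, write $1/D=\int_0^\infty d\omega\,e^{-\omega D}$ and put $\Sigma=s+t+\omega$. The Gaussian integral, followed by the substitution $\zeta=\omega/\Sigma$, gives

$$\int_0^\infty\frac{d\omega}{\Sigma^2}\,e^{-M^2\omega(t+\omega)/\Sigma}=\int_0^1d\zeta\int_{M^2\zeta^2/(1-\zeta)}^\infty dx\;e^{-sx-t(x+M^2\zeta)}.$$

The condition on $x$ is equivalent to $\zeta<z$, and $y=x+M^2\zeta$ gives the result. For the other two lines, expand $f$ in $\xi=2k_E\cdot p_E$. Since $p^2=0$, only the terms shown survive the angular average.

Applying (6) to (4) and (5), we obtain

$$\frac\pi\alpha\,\delta(M)=\int dx\left\{\int_x^{x+M^2z}\frac{dy}{M^4}\,(w_cc+w_aa+w_vv)+\Big[\frac{xc}{M^2}-\frac{3c+a}{8}-\frac x4\partial_yc\Big]_{y=x}\right\},\tag{7}$$

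where

$$w_c=M^2-y+\frac{M^4}{2y},\qquad w_a=\frac{M^2\xi}{x}-\frac{y\xi}{2x}-\frac{M^4}{2y},\qquad w_v=M^2-\frac{y\xi}{2x}.$$

For $M\to0$ the width of the strip is $M^2-M^4/x+\dots$, and (7) becomes

$$\frac\pi\alpha\,\delta(0)=\int dx\,\Big[\frac98c-\frac38a-\frac{3x}{4}\partial_yc+\frac34v\Big]_{y=x}.\tag{8}$$

The difference $E(M)\equiv(\pi/\alpha)[\delta(M)-\delta(0)]$ is therefore

$$E(M)=\int_0^\infty dx\left\{\int_x^{x+M^2z}\frac{dy}{M^4}\,(w_cc+w_aa+w_vv)+\Big[\Big(\frac x{M^2}-\frac32\Big)c+\frac a4+\frac x2\partial_yc-\frac34v\Big]_{y=x}\right\}.\tag{9}$$

By (3), the integrand falls as $M^2/x^2$. No timelike form factor appears, although the $\tau$ is heavier than the $\rho$ and the $a_1$.

### Two low-energy theorems

Let $h=1-xc-\xi a/2$ be the coefficient of $g^{\mu\nu}$ in (2). At $p=0$ the soft-pion theorem turns the axial tensor into the $V-A$ two-point function [8,9]:

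$$c(x,x)=C(x)\equiv\frac1{2F_\pi^2}\int ds\,\frac{\rho_{V-A}(s)}{s+x},\qquad h(x,x)=h_0(x)\equiv1-xC(x).\tag{10}$$

Here $\rho_{V-A}$ is the spectral function measured in $\tau$ decays, without the pion pole, normalized as in Ref. [16].

The next order in $p$ is fixed by the forward scattering of isovector currents $V^i_\mu$ on the pion. Let $T^i$ be the isospin-one generators. Write the part of the absorptive tensor that multiplies $\frac12[T^i,T^j]$ as

$$-g^{\mu\nu}\rho_T+4p^\mu p^\nu\Big[F_{\rm em}^2\,\delta(s)+\frac{x\,(\rho_T+\rho_L)}{(s+x)^2}\Big]+\text{terms containing }k^\mu\text{ or }k^\nu,$$

with $s=(p+k)^2$. Adler's sum rule [10] states that the square bracket integrates to one for every $x$. Thus

$$S(x)\equiv x\!\int\!\frac{ds\,\rho_T}{(s+x)^2}=1-F_{\rm em}^2(x)-S_L(x),\qquad S_L(x)\equiv x\!\int\!\frac{ds\,\rho_L}{(s+x)^2}.\tag{11}$$

The function $S$ is the moment that appears in Bjorken's unpolarized sum rule [11]. We now show that, in the chiral limit and for all $x>0$,

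$$(\partial_y-\partial_x)\,h\,\big|_{y=x}=\frac{S(x)}{x}.\tag{12}$$

By $G$ parity, only the isovector part of $j_{\rm em}$ contributes to $h$. Let $t$ be the coefficient of $g_{\mu\nu}$ in $\langle\pi(p_1)\pi(p_2)|T\,V^i_\mu(k_1)V^j_\nu(k_2)|0\rangle$, viewed as a matrix in the pion isospin indices. Put $x_n=-k_n^2$.

For $p_2\to0$ there is no pole from emission off the other pion, because there is no three-pion vertex. The soft-pion theorem then replaces each vector current in turn by an axial one:

$$t\,\big|_{p_2=0}=T^iT^j\,h(x_1,x_2)+T^jT^i\,h(x_2,x_1).$$

The normalization is that of the scalar-QED seagull, $t=\{T^i,T^j\}$ at zero momenta. Since $x_2-x_1=-2k_1\cdot p_1$, the coefficient $t_-$ of $[T^i,T^j]$ equals $-k_1\cdot p_1\,(\partial_y-\partial_x)h$ at first order in $p_1$.

At fixed spacelike $k_1$, the amplitude is differentiable at $p_1=p_2=0$. Indeed, $G$ parity forbids a pole in $(p_1+p_2)^2$, and the two-pion cut first enters at order $p_1\!\cdot p_2\ln(p_1\!\cdot p_2)$. Bose symmetry makes $t_-$ odd under $p_1\leftrightarrow p_2$, so

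$$t_-=-k_1\cdot(p_1-p_2)\,(\partial_y-\partial_x)h+\dots\tag{13}$$

Now go to forward kinematics, $p_1=-p_2=p$, with $\nu=k_1\cdot p$. The amplitude $t_-$ is odd in $\nu$ and has no pion pole. Its Regge behaviour, $\nu^{1/2}$, allows a dispersion relation without a subtraction constant:

$$t_-=-\frac12\int ds\,\rho_T\Big[\frac1{s+x-2\nu}-\frac1{s+x+2\nu}\Big]=-2\nu\,\frac{S(x)}x+\mathcal O(\nu^3).\tag{14}$$

Comparing (13) and (14) proves (12).

On the diagonal we also have $(\partial_x+\partial_y)h=h_0'$ and $\partial_yh=-x\,\partial_yc-a/2$. Therefore

$$x^2\,\partial_yc\,\big|_{y=x}=-\tfrac12\big[\,x\,h_0'(x)+S(x)+x\,a(x,x)\big].\tag{15}$$

Both limits of this relation are known. For $x\to\infty$, $S\to1$ and (15) agrees with (3). For $x\to0$, $S\to x\langle r^2\rangle/3$, and the vanishing of the term linear in $x$ is the Das–Mathur–Okubo sum rule $a(0,0)=C(0)-\langle r^2\rangle/3$ [8].

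### The sum rule

The vector form factor on the diagonal is given by isospin, $v(x,x)=F_{\pi^0\gamma^*\gamma^*}(-x,-x)/(2F_\pi)$. It is symmetric in $x$ and $y$ up to OZI-suppressed terms, so $\partial_yv=v'/2$ there.

We expand (9) in $\xi$, integrate over $y$ and insert (10) and (15). With $a$ and $v$ now taken on the diagonal,

$$\boxed{E(M)=\int_0^\infty dx\left\{K_cC+K_aa+K_vv-\frac{J_c}{2x}\big[xh_0'+1-F_{\rm em}^2-S_L+xa\big]+\frac{J_v}2\,xv'\right\}+\mathcal R}\tag{16}$$

where

$$\begin{aligned}K_c&=z+\frac{z^2}2-\frac{\ln z}2-\frac32,&J_c&=\frac1{2z}+\frac12-\frac{5z}6-\frac{z^2}6+\frac{\ln z}2,\\K_a&=\frac34-\frac{2z}3-\frac{z^2}{12}+\frac{\ln z}2,&J_v&=\frac{(1-z)(9-z)}{24},\\K_v&=\frac{5z}6-\frac{z^2}{12}-\frac34 .\end{aligned}$$

The remainder $\mathcal R$ is the double integral in (9) with $c$ and $v$ stripped of their first two Taylor terms in $\xi$, and $a$ of its first. It will turn out to be about $1\%$ of $E(M_\tau)$.

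### The meson mass

We keep the exact dependence on $m$ in the leading term of the expansion in $\xi$, which contains the mass logarithms from the meson pole. Let $z_m$ be $z$ with $M\to m$, and let $\eta=(M^2+m^2)/(2M^2)$. The angular averages needed in (4) are

$$\Big\langle\frac1D\Big\rangle=\frac zx,\qquad\Big\langle\frac\xi D\Big\rangle=\eta(1-z),\qquad\Big\langle\frac{\xi^2}D\Big\rangle=-\eta^2M^2z^2+\frac{\Delta^2}{3M^2}\Big(z-\frac{z^2}4\Big),$$

$$\Big\langle\frac1y\Big\rangle=\frac{z_m}x,\qquad\Big\langle\frac{y-D}y\Big\rangle=-\frac{\Delta z_m^2}{2x},\qquad\Big\langle\frac1{yD}\Big\rangle=\frac{\ln(z_m/z)}{x\Delta}.$$

The averages with numerators follow by splitting $p$ or $q$ along and orthogonal to the momentum in the denominator. The last one uses a Feynman parameter: since $q^2=0$, any convex combination of $y$ and $D$ is again an on-shell propagator.

Inserting these averages in (4) reproduces $K_c$, $K_a$ and $K_v$. It also gives terms independent of $M$, which cancel in the ratio, and

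$$U(M)=\int_0^\infty dx\left\{\frac{m^2}{2\Delta}\Big[z-z_m+2\ln\frac{z_m}z\Big]b+\frac{m^2z(1-z)}{6M^2}\,(a+v)\right\}.\tag{17}$$

Our final expression is

$$\delta R_{\tau/P}\big|_{\rm vSD}=\frac\alpha\pi\Big[E(M_\tau)-E(m_\mu)+U(M_\tau)-U(m_\mu)+\mathcal O(m_P^2/m_\rho^2)\Big].\tag{18}$$

Two known results check the kernels and their signs:

1. Inserting (3) in (8) gives $(\frac98+\frac38+\frac14)\int dx/x$. In Feynman gauge, the point-like exchange, the lepton self-energy and the photons among quarks each add $-\frac14$. The total is $1$, the coefficient of $(\alpha/\pi)\ln m_Z^2$ in the short-distance factor $S_{\rm ew}$ [1].
2. For $M\ll m$ and constant form factors, (16) and (17) contain $(2b+\frac76a+\frac23v)M^2\ln M^2$ and $-\frac16(a+v)m^2\ln M^2$. These are exactly the $\mathcal O(e^2p^4)$ coefficients $c_2^{(K)}$ and $\tilde c_2^{(K)}$ of Ref. [7], which exclude real structure-dependent emission.

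### Inputs

We use GeV units. The first three inputs are parametrizations of known functions. The last two are interpolations between known limits.

1. **$V-A$ correlator.** The ALEPH data give $L_{10}^{\rm eff}=-6.48(5)\times10^{-3}$, $C_{87}^{\rm eff}=8.40(18)\times10^{-3}$, $\mathcal O_6=-3.6^{+0.7}_{-0.6}\times10^{-3}$ and $\mathcal O_8=-1.0(4)\times10^{-2}$ [16]. These values and the Weinberg sum rules are reproduced by
$$h_0=\frac{1+0.206x}{1+3.255x+2.02x^2+0.97x^3}.$$
We allow $\pm0.01$ for $0.25\le x\le4$. The OPAL values of Ref. [16] change $h_0$ there by less than $0.005$.

2. **Pion form factor.** We take $F_{\rm em}=1/(1+x/0.538)$, which corresponds to $\langle r^2\rangle=0.434(5)\ {\rm fm}^2$ [17]. We add a shape error of $\pm0.15F_{\rm em}(1-F_{\rm em})^2$.

3. **Transition form factor.** We use the LMD+V form [18], which agrees with the lattice and dispersive determinations [19], and assign it a $10\%$ error:
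$$v=\frac{2x^3+10.63x^2+13.86x+14.83}{6\,(x+0.601)^2(x+2.146)^2}.$$

4. **Longitudinal moment.** For $x\ge2$ we use the operator product expansion [20,21],
$$1-S=\frac23a_s+2.94\,a_s^2+\frac{8\delta^2}{9x},$$
with $\delta^2=0.18$ and $a_s=\alpha_s/\pi=0.116,\ 0.096,\ 0.073,\ 0.060$ at $x=2,\ 4,\ 16,\ 64$. Below $x=2$ we take $S_L=0.25(1-F_{\rm em})^2$, which joins this expression and vanishes as $x^2$. The whole of $S_L$ contributes $+0.14$ to $E(M_\tau)$, and we assign it a $50\%$ error.

5. **The form factor $a$.** At the origin, $a=C(0)-\langle r^2\rangle/3=-0.668$. The value measured in $\pi\to e\nu\gamma$ is $-0.64(9)$ [22], which tests the use of physical-mass inputs in the soft-pion theorem. By (3), $a(x,x)$ vanishes at leading twist. We interpolate with the $\rho$, $a_1$ and $\rho'$ masses,
$$a=\frac{-0.668}{(1+x/0.60)(1+x/1.51)(1+x/2.15)},$$
and vary the three squared masses together by $40\%$. This also covers dropping the last factor. The terms in $a$ contribute $+0.39$ to $E(M_\tau)$.

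For $\mathcal R$ we continue $c$ and $v$ off the diagonal as $f/(1+\kappa\xi)$, with $\kappa=-\partial_yf/f$, and assign a $100\%$ error. This error also covers the $\xi$ dependence of $a$, whose effect is of order $0.01$. For the muon $\mathcal R$ is negligible.

### Results

The integrands are smooth in $\ln x$, so we use the trapezoidal rule with nodes $x=4^n$. Tables 1 and 2 list the terms, and each entry can be checked by hand.

**Table 1.** Pion inputs on the diagonal at $x=4^n\ {\rm GeV}^2$.

| $n$ | $xC$ | $S$ | $xa$ | $x^2\partial_yc$ | $xv$ | $x^2\partial_yv$ |
|---|---|---|---|---|---|---|
| −4 | 0.0118 | 0.0144 | −0.0026 | −0.00005 | 0.0057 | −0.00004 |
| −3 | 0.0458 | 0.0555 | −0.0100 | −0.0007 | 0.0221 | −0.0006 |
| −2 | 0.1640 | 0.1946 | −0.0353 | −0.0091 | 0.0764 | −0.0070 |
| −1 | 0.4622 | 0.5087 | −0.0907 | −0.0693 | 0.1903 | −0.0513 |
| 0 | 0.8335 | 0.7719 | −0.1029 | −0.2315 | 0.2715 | −0.1208 |
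| 1 | 0.9832 | 0.870 | −0.0334 | −0.402 | 0.3071 | −0.1419 |
| 2 | 0.9991 | 0.925 | −0.0039 | −0.460 | 0.3277 | −0.1604 |
| 3 | 0.9999 | 0.946 | −0.0003 | −0.473 | 0.3322 | −0.1655 |

**Table 2.** Integrands for the pion, multiplied by $x$. The last row is $\ln4$ times the column sum.

| $n$ | $E(M_\tau)-\mathcal R$ | $\mathcal R$ | $E(m_\mu)$ | $U(M_\tau)-U(m_\mu)$ |
|---|---|---|---|---|
| −4 | 0.0003 | 0.0000 | −0.0089 | −0.0056 |
| −3 | −0.0176 | 0.0005 | −0.0243 | −0.0137 |
| −2 | −0.1242 | 0.0047 | −0.0407 | −0.0211 |
| −1 | −0.4616 | 0.0212 | −0.0383 | −0.0169 |
| 0 | −0.8018 | 0.0218 | −0.0193 | −0.0061 |
| 1 | −0.6739 | −0.0017 | −0.0061 | −0.0011 |
| 2 | −0.3192 | −0.0071 | −0.0016 | −0.0001 |
| 3 | −0.1034 | −0.0031 | −0.0004 | 0.0000 |
| other nodes | −0.0353 | −0.0012 | −0.0029 | −0.0025 |
| integral | **−3.517** | **0.049** | **−0.198** | **−0.093** |

Table 1 offers a further test of (12). At small $x$ the three terms of (15) cancel strongly. Writing what is left as $\partial_yc=-C/(x+M_A^2)$ gives $M_A\simeq1.0$–$1.2$ GeV for $x\le0.25$, the expected axial-vector scale.

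The bracket in (18) is $-3.36$ for the pion. Its uncertainties are:

| $h_0$ | $F_{\rm em}$ | $v$ | $S_L$ | $a$ | $\mathcal R$ | $\mathcal O(m_\pi^2/m_\rho^2)$ | total |
|---|---|---|---|---|---|---|---|
| 0.02 | 0.04 | 0.07 | 0.07 | 0.07 | 0.05 | 0.04 | 0.14 |

The mass corrections leave the asymptotic normalization (3) unchanged, and the low-energy normalization is measured. They can therefore shift the scale at which the form factors turn over, but little else. A relative shift of that squared scale changes the bracket by about the same amount, which gives the entry $0.04$.

The kaon and pion tensors coincide in the $U$-spin limit. We include the breaking of the hadronic scale through $f_K(x,y)=f_\pi(x/\lambda,y/\lambda)/\lambda$ for $f=a,b,v$. The ratio of the squared charge radii [17,23] gives $\lambda=1.2\pm0.1$. This amounts to using Table 1 with all squared masses divided by $\lambda$, and yields

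$$E(M_\tau)=-3.28,\qquad E(m_\mu)=-0.17,\qquad U(M_\tau)-U(m_\mu)=-0.50 .$$

The bracket is $-3.60\pm0.44$. Its error is dominated by the uncomputed terms of order $m_K^2/m_\rho^2=0.41$. Multiplying by $\alpha/\pi$, we obtain our main result:

$$\delta R_{\tau/\pi}\big|_{\rm vSD}=-(0.78\pm0.03)\%,\qquad\delta R_{\tau/K}\big|_{\rm vSD}=-(0.84\pm0.10)\%.\tag{19}$$

These values agree with $-(1.02\pm0.57)\%$ and $-(0.88\pm0.58)\%$ of Refs. [3,4], with errors about 17 and 6 times smaller. The errors are estimates, not bounds. Adding the pion errors linearly would give $0.08\%$, and setting $S_L$ to zero or doubling it would move the result by $0.03\%$.

**Table 3.** Contributions to $\delta R_{\tau/P}$, in per cent.

| Contribution | $\pi$ | $K$ | Ref. |
|---|---|---|---|
| SI | $+1.05$ | $+1.67$ | [2,3] |
| vSD | $-0.78\pm0.03$ | $-0.84\pm0.10$ | this work |
| **SI + vSD** | $\mathbf{+0.27\pm0.03}$ | $\mathbf{+0.83\pm0.10}$ | this work |
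| rSD | $+0.10\pm0.05$ | $+0.16\pm0.10$ | [2,5,24] |
| **Total** | $\mathbf{+0.37\pm0.06}$ | $\mathbf{+0.99\pm0.14}$ | |

Table 3 collects all contributions. The row SI + vSD applies when real emission is restricted to inner bremsstrahlung, as is customary for $K_{e2}$ [7]. The total applies when hard structure-dependent photons are also counted as signal.

We have not recomputed the rSD part, which remains model dependent. For the pion we span the two values compared in Ref. [5], $0.05\%$ and $0.146\%$. For the kaon we take the corrected value of Ref. [5] and double the earlier error.

## 3. Applications

We use the totals of Table 3 and keep the experimental and lattice inputs of Ref. [4], so that all changes come from the radiative corrections.

1. **Lepton universality.** Equation (1) gives
$$\left|\frac{g_\tau}{g_\mu}\right|_\pi=0.9955\pm0.0003_{\rm th}\pm0.0025_{\rm exp},\qquad\left|\frac{g_\tau}{g_\mu}\right|_K=0.9856\pm0.0007_{\rm th}\pm0.0072_{\rm exp}.$$
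These lie $1.8\sigma$ and $2.0\sigma$ below unity. The theoretical error was $0.0028$ in both channels. Without rSD emission the pion value is $0.9960\pm0.0002_{\rm th}\pm0.0025_{\rm exp}$.

2. **Individual decays.** Write $\Gamma(\tau\to P\nu_\tau[\gamma])=\Gamma^{(0)}S_{\rm ew}(1+\delta_{\tau P})$. The $P_{\mu2}$ corrections used in Refs. [3,4] are $-(0.42\pm0.12)\%$ for the pion and $-(1.12\pm0.12)\%$ for the kaon. Adding them to $\delta R_{\tau/P}$ gives
$$\delta_{\tau\pi}=-(0.05\pm0.13)\%,\qquad\delta_{\tau K}=-(0.13\pm0.18)\%.$$

3. **CKM elements.** The difference of the $P_{\mu2}$ corrections has an uncertainty of $0.17\%$ [25]. Hence $\delta_{\tau K}-\delta_{\tau\pi}=-(0.08\pm0.23)\%$, which replaces $(0.10\pm0.80)\%$. We find
$$\left|\frac{V_{us}}{V_{ud}}\right|=0.2290\pm0.0005_{\rm th}\pm0.0017_{\rm exp},\qquad|V_{us}|=0.2220\pm0.0005_{\rm th}\pm0.0016_{\rm exp}.$$
The theoretical errors were $0.0010$ and $0.0008$. They are now dominated by the decay constants.

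## 4. Conclusions

We have expressed the virtual structure-dependent correction to $R_{\tau/P}$ as the sum rule (16). It rests on a spacelike representation of the loop and on a low-energy theorem that ties the slope of the axial tensor to the Bjorken sum rule of the pion. Most of the correction is then given by three measured functions.

With inner bremsstrahlung only, we find $\delta R_{\tau/\pi}=(0.27\pm0.03)\%$ and $\delta R_{\tau/K}=(0.83\pm0.10)\%$. With all real photons the values are $(0.37\pm0.06)\%$ and $(0.99\pm0.14)\%$.

The universality test is now limited by experiment. On the theory side, the inclusive pion ratio is limited by real emission, which a measurement of $\tau\to\pi\nu_\tau\gamma$ would fix. The kaon ratio is also limited by flavour breaking.
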